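\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\e}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Blow-up limits with H\"older coefficients]{Classification of blow-up limits for the sinh-Gordon equation with H\"older coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Sinh-Gordon equation, blow-up analysis, local masses, optimal regularity.}
\subjclass[2010]{35J61, 35B44, 35B45.}

\begin{abstract}
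We determine how the blow-up values of
$$
\Delta u+\lambda\,(h_1e^u-h_2e^{-u})=0\qquad\mathrm{in}~B_1\subset\R^2
$$
depend on the regularity of $h_1,h_2$. As $\lambda\to0$, the list obtained by Jevnikar, Wei and Yang for $C^3$ coefficients is valid for Lipschitz coefficients, while for any weaker modulus of continuity every pair of multiples of $8\pi$ occurs. For $\lambda=1$ and $C^{0,\alpha}$ coefficients, $0<\alpha<1$, the blow-up values are exactly the pairs $(8\pi N,8\pi N)$ with $N$ an integer and $N\ge\lceil\frac1{2(1-\alpha)}\rceil^2$. All these values are attained with fixed coefficients. We deduce a sharp compactness theorem for the associated mean field equation.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the concentration of energy for the sinh-Gordon equation
\begin{equation}\label{eq}
\Delta u+\lambda\,(h_1e^u-h_2e^{-u})=0\qquad\mathrm{in}~B_1\subset\R^2,
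\end{equation}
where $\lambda>0$ and $h_1,h_2$ are positive continuous functions. The equation appears in the statistical mechanics of point vortices of two signs \cite{jm} and in the theory of surfaces of constant mean curvature \cite{w}.

For the Liouville equation, where $h_2\equiv0$, the blow-up analysis began with Brezis and Merle \cite{bm}. Li and Shafrir \cite{ls} showed that the local mass is a multiple of $8\pi$ when the coefficients converge uniformly. Li \cite{li} showed that it equals $8\pi$ when the coefficients are uniformly Lipschitz and the boundary oscillation is bounded. See \cite{mmm} for recent work on Palais--Smale sequences.

For \eqref{eq}, Ohtsuka and Suzuki \cite{os} found a quadratic relation between the two local masses. Jost, Wang, Ye and Zhou \cite{jwyz} proved their quantization when $h_1=h_2$, and Jevnikar, Wei and Yang \cite{jwy} proved it for arbitrary positive coefficients bounded in $C^3$. All the resulting values are attained by the towers of bubbles of Grossi and Pistoia \cite{gp}; see also \cite{ajy,ew}. The classification has since been used for degree counting \cite{jwy2}, and it has analogues for Toda systems \cite{cwyz,lwz,nie}. In these works the Pohozaev identity is available because the coefficients are differentiable. Here we find the optimal regularity for the classification, and we determine the list that replaces it in every H\"older class.

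\medskip

Let $u_k\in C(\overline B_1)$ be weak solutions of
\begin{equation}\label{eqk}
\Delta u_k+\lambda_k\bigl(h_1^ke^{u_k}-h_2^ke^{-u_k}\bigr)=0\qquad\mathrm{in}~B_1 .
\end{equation}
A \emph{modulus} is a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ that vanishes exactly at $0$. We write $[h]_\omega=\sup_{x\ne y}|h(x)-h(y)|/\omega(|x-y|)$ and assume
\begin{equation}\label{hyp}
\frac1C\le h_i^k\le C,\qquad [h_i^k]_\omega\le C,\qquad \lambda_k\int_{B_1}e^{|u_k|}\le C,
\end{equation}
\begin{equation}\label{osc}
|u_k(x)-u_k(y)|\le C\qquad\forall\,x,y\in\partial B_1 .
\end{equation}
Along a subsequence, the local masses at the origin are
\begin{equation}\label{mass}
\sigma_1=\lim_{r\to0}\lim_{k\to\infty}\frac{\lambda_k}{2\pi}\int_{B_r}h_1^ke^{u_k},\qquad
\sigma_2=\lim_{r\to0}\lim_{k\to\infty}\frac{\lambda_k}{2\pi}\int_{B_r}h_2^ke^{-u_k}.
\end{equation}
The list of \cite{jwy} is
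$$
\Sigma=\bigl\{\bigl(2q(q+1),\,2q(q-1)\bigr):\ q\in\Z\setminus\{0\}\bigr\}.
$$
By \eqref{hyp} the numbers $\lambda_k$ are bounded, and if they stay away from zero they can be absorbed in the coefficients. So there are only two regimes. Let $\Sigma^0_\omega$ be the set of all nonzero pairs $(\sigma_1,\sigma_2)$ produced by sequences satisfying \eqref{eqk}--\eqref{osc} with $\lambda_k\to0$. Let $\Sigma^1_\omega$ be the corresponding set for $\lambda_k\equiv1$. For $0<\alpha<1$ put
$$
m_\alpha=\Bigl\lceil\frac1{2(1-\alpha)}\Bigr\rceil .
$$

\begin{theorem}\label{th}
Let $\omega$ be a modulus.
\begin{enumerate}
\item If $\omega(r)=O(r)$ as $r\to0$, then $\Sigma^0_\omega=\Sigma$ and $\Sigma^1_\omega=\emptyset$.
\item For every other modulus, $\Sigma^0_\omega=(4\N_0)^2\setminus\{(0,0)\}$.
\item If $\omega(r)=r^\alpha$ with $0<\alpha<1$, and $m=m_\alpha$, then
\begin{equation}\label{list}
\Sigma^1_\omega=\bigl\{(4N,4N):\ N\in\N,\ N\ge m^2\bigr\}.
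\end{equation}
More generally, \eqref{list} holds for $m\in\N$ whenever $\omega(r)\ge c\,r^{1-\frac1{2m}}$ near $0$ for some $c>0$ and, if $m\ge2$, $\omega(r)=o\bigl(r^{1-\frac1{2m-2}}\bigr)$.
\end{enumerate}
Each of the listed pairs is attained by a sequence whose only blow-up point is $0$ and whose coefficients $h_1,h_2$ do not depend on $k$.
\end{theorem}

\begin{remark}
The factor $\lambda_k$ is not displayed in \cite{jwy}, but it is present in the applications and it matters. By (1), for $\lambda_k\equiv1$ and smooth coefficients there is no blow-up at all. Part (3) classifies the blow-up limits in precisely the normalization of \cite{jwy}, with $C^3$ replaced by $C^{0,\alpha}$. The least value of $2\pi\sigma_i$ is $8\pi$ for $\alpha\le\frac12$, it is $32\pi$ for $\frac12<\alpha\le\frac34$, it is $72\pi$ for $\frac34<\alpha\le\frac56$, and so on.
\end{remark}

\begin{remark}
The quantization $\sigma_i\in4\N_0$ holds for every modulus, even without \eqref{osc}; see Proposition \ref{pr:sel}. For moduli that oscillate across one of the powers $r^{1-1/(2m)}$, our arguments give only inclusions for $\Sigma^1_\omega$.
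\end{remark}

As an application, consider on a closed connected surface $(M,g)$ of unit area the mean field equation
\begin{equation}\label{mf}
-\Delta_gu=\rho_1\Bigl(\frac{H_1e^u}{\int_MH_1e^u}-1\Bigr)-\rho_2\Bigl(\frac{H_2e^{-u}}{\int_MH_2e^{-u}}-1\Bigr),\qquad\int_Mu=0 .
\end{equation}

\begin{theorem}\label{compact}
Let $0<\alpha<1$ and $\rho_1,\rho_2\in(0,\infty)\setminus8\pi\N$. The solutions of \eqref{mf} are uniformly bounded whenever $\log H_1,\log H_2$ range in a bounded subset of $C^{0,\alpha}(M)$ if and only if
$$
\min\{\rho_1,\rho_2\}<8\pi m_\alpha^2 .
$$
\end{theorem}

The exponents have a simple heuristic explanation. Two bubbles at distance $d$ exert on each other a force of order $1/d$. A $C^{0,\alpha}$ coefficient can exert a force of order $\delta^{\alpha-1}$ on a bubble of size $\delta$. When $\lambda=1$, two opposite towers of height $m$ at distance $d$ have innermost size $\delta=d^{2m}$. They can therefore be held in place when $2m(1-\alpha)\ge1$, and together they have $N=m^2$.

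To show that no configuration does better, we arrange the bubbles in a tree, in the spirit of the groups of \cite{lwz,jwy}. We control the necks by the holonomy of the classical $SU(2)$ connection of the sinh-Gordon equation; holonomy was used for Toda systems in \cite{jw}. The examples are made of towers as in \cite{gp}, whose layers are matched by a local form of the Adler--Moser recursion \cite{am}. To reach every $N\ge m^2$ we place the towers at equilibria of point vortices. These are found from a bilinear equation of Tkachenko type, starting from a Darboux transformation; see \cite{lo,ly} for these methods.

Section \ref{s:sel} contains the selection process and the quantization. Section \ref{s:poh} gives the substitute for the Pohozaev identity, and Section \ref{s:asy} the lower bound on $N$. The examples are built in Section \ref{s:con}. The two theorems are proved in Section \ref{s:proof}.

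\medskip
\begin{center}\textbf{Notation}\end{center}
\medskip

We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$, and identify $\R^2$ with $\C$. We pass to subsequences without comment. We set $e_k=\lambda_ke^{|u_k|}$ and
$$
\nu_1^k=\frac{\lambda_k}{8\pi}h_1^ke^{u_k}dx,\qquad\nu_2^k=\frac{\lambda_k}{8\pi}h_2^ke^{-u_k}dx,\qquad\nu^k=\nu_1^k+\nu_2^k .
$$
The density of $\nu^k$ is comparable to $e_k$. A blow-up point is a point near which $e_k$ is unbounded. The average of $u_k$ on $\partial B_r(y)$ is $\bar u_k(y,r)$, and $\mu_k(y,r)=(\nu_1^k-\nu_2^k)(B_r(y))$. Thus
\begin{equation}\label{flux}
r\,\partial_r\bar u_k(y,r)=-4\mu_k(y,r).
\end{equation}

\section{A selection process for clusters of bubbles}\label{s:sel}

In this section we assume only \eqref{eqk} and \eqref{hyp}. All discs are contained in $B_{1/2}$, and $\e_0=1/24$.

\begin{lemma}\label{le:reg}
If $\nu^k(B_{2r}(x))\le3\e_0$, then $r^2e_k\le C$ in $B_r(x)$.
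\end{lemma}

\begin{proof}
This is the argument of \cite{bm}. Rescale to $x=0$ and $r=1$, which replaces $\lambda_k$ by $\lambda_kr^2$. Write $u_k=v+H$ with $H$ harmonic and $v=0$ on $\partial B_2$. Since $\|\Delta v\|_{L^1}\le\pi$, the function $e^{|v|}$ is bounded in $L^2$ by \cite[Theorem 1]{bm}. The harmonic functions $\log\lambda_k\pm H$ are at most $e_k+|v|$, so they are bounded above in $B_{3/2}$. Hence $e_k$ is bounded in $L^2(B_{3/2})$, and $v$ is bounded in $B_1$.
\end{proof}

\begin{lemma}\label{le:hol}
We have $\displaystyle\dist(\mu_k(y,r),\Z)\le C\omega(r)+C\int_{\partial B_r(y)}\sqrt{e_k}$.
\end{lemma}

\begin{proof}
Put $u=u_k$, $c_i=\lambda_kh_i^k(y)$ and
$$
\vartheta=\tfrac14(u_z\,dz-u_{\bar z}\,d\bar z),\qquad
\zeta=\tfrac1{\sqrt8}\bigl(\sqrt{c_1}\,e^{u/2}dz+\sqrt{c_2}\,e^{-u/2}d\bar z\bigr),\qquad
\Omega=\begin{pmatrix}\vartheta&\zeta\\-\bar\zeta&-\vartheta\end{pmatrix}.
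$$
The form $\Omega$ takes values in $\mathfrak{su}(2)$. For any function $u$, the entries of its curvature are given by
$$
d\zeta+2\vartheta\wedge\zeta=0,\qquad
d\vartheta-\zeta\wedge\bar\zeta=\tfrac i4\bigl(\Delta u+c_1e^u-c_2e^{-u}\bigr)\,dx_1\wedge dx_2 .
$$
By \eqref{eqk} and \eqref{hyp}, the curvature has norm at most $C\omega(r)$ in $L^1(B_r(y))$. The holonomy of a unitary connection around a disc differs from the identity by at most the $L^1$ norm of the curvature, as one sees in the radial gauge. This extends to our $u$ by smooth approximation in $W^{2,p}$, $p>2$.

By Duhamel's formula, the holonomy differs by at most $C\int_{\partial B_r(y)}\sqrt{e_k}$ from that of the diagonal part of $\Omega$. The latter has eigenvalues $\exp(\pm\oint\vartheta)=\exp(\mp2\pi i\mu_k(y,r))$.
\end{proof}

\begin{lemma}\label{le:neck}
Let $0<a<b$ and $q\in\Z$. Suppose that $\nu^k(B_{2b}(y)\setminus B_{a/2}(y))\le3\e_0$ and that $|\mu_k(y,r)-q|\le\frac14$ for $a\le r\le b$. Then $r^2e_k\le C$ on $\partial B_r(y)$ for these $r$, and for a universal $\theta>0$
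\begin{equation}\label{neck}
\int_{B_b(y)\setminus B_a(y)}e_k+\int_a^b\max_{\partial B_r(y)}\sqrt{e_k}\,dr\le C\max_{r\in\{a,b\}}\Bigl(r\int_{\partial B_r(y)}e_k\Bigr)^{\theta}\le C .
\end{equation}
\end{lemma}

\begin{proof}
Let $v_\pm=\pm u_k+\log(\lambda_k|x-y|^2)$. By Lemma \ref{le:reg}, $v_\pm\le C$ and $|x-y|^2|\Delta v_\pm|\le C$ for $\frac34a\le|x-y|\le\frac54b$. Harnack's inequality gives $\max_{\partial B_r(y)}v_\pm\le2\theta\,\bar v_\pm(r)+C$ for $a\le r\le b$.

By \eqref{flux}, $r\bar v_\pm'=2\mp4\mu_k$ has constant sign and absolute value at least $1$. Hence
$$
\int_a^be^{\theta\bar v_\pm}\,\frac{dr}r\le\frac1\theta\max_{r\in\{a,b\}}e^{\theta\bar v_\pm(r)} .
$$
With Jensen's inequality this bounds the second term in \eqref{neck}. The first term is bounded by a multiple of the second, since $r\sqrt{e_k}\le C$.
\end{proof}

The \emph{blow-up} of a measure at $(x,r)$ is its image under $\xi\mapsto(\xi-x)/r$.

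\medskip
\noindent\textbf{Definition.} A \emph{cluster} $\cC$ is a sequence $(x_k,r_k)\to(0,0)$ such that the blow-ups of $\nu_i^k$ at $(x_k,r_k)$ converge vaguely in $\R^2$ to $n_i\delta_0$, $i=1,2$, with $n_1+n_2>0$. Its \emph{mass} is $n=n_1+n_2$ and its \emph{charge} is $q=n_1-n_2$.
\medskip

By Lemma \ref{le:reg}, every atom of a blow-up limit of $\nu^k$ has mass at least $3\e_0$, and away from the atoms the rescaled densities are locally bounded. An atom $p$ of the limit at $(y_k,s_k)$ defines a cluster $(y_k+s_kp,\eta_ks_k)$ with the same masses, if $\eta_k\to0$ slowly enough. In the same way, if $(\sigma_1,\sigma_2)\ne(0,0)$, the origin defines a cluster with $n_i=\sigma_i/4$. We call it the \emph{root}.

\begin{proposition}\label{pr:sel}
For each cluster there are $(y_k,s_k)$ with $s_k+|y_k-x_k|=o(r_k)$ such that the blow-ups of $\nu_i^k$ at $(y_k,s_k)$ converge to measures $\nu_i$ with the following properties.
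\begin{enumerate}
\item $\nu^k(B_{s_k}(y_k))\ge n-\e_0$. The atoms of $\nu_1+\nu_2$ form a finite set $S\subset\overline B_1$, and each has mass at most $n-\e_0$.
\item $\nu_i(\R^2)=n_i$, and at least one of $\nu_1,\nu_2$ is supported in $S$.
\end{enumerate}
Moreover $n_1,n_2\in\N_0$. In particular $\sigma_1,\sigma_2\in4\N_0$.
\end{proposition}

\begin{proof}
Let $B_{s_k}(y_k)$ be a disc of least radius with $\nu^k(B_{s_k}(y_k)\cap B_{r_k}(x_k))\ge n-\e_0$. The definition of a cluster gives $s_k+|y_k-x_k|=o(r_k)$ and
\begin{equation}\label{small}
\nu^k\bigl(B_{4r_k}(y_k)\setminus B_{s_k}(y_k)\bigr)\le\e_0+o(1).
\end{equation}
Together with the minimality of $s_k$, this proves (1).

By Fubini's theorem we can choose $b_k\in[r_k,2r_k]$, and $a_k$ with $a_k/s_k\to\infty$ slowly, such that
$$
\nu_i^k(B_{a_k}(y_k))\to\nu_i(\R^2),\qquad r\int_{\partial B_r(y_k)}e_k\to0\quad\mbox{for }r=a_k,\,b_k .
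$$
Lemma \ref{le:hol} with $r=b_k$ shows that $q\in\Z$. By \eqref{small}, Lemma \ref{le:neck} then applies on $[a_k,b_k]$, and gives $\nu_i(\R^2)=n_i$.

On $\R^2\setminus S$ the two functions $\pm u_k(y_k+s_k\,\cdot)+\log(\lambda_ks_k^2)$ are locally bounded above and have locally bounded Laplacians. Their sum tends to $-\infty$. By Harnack's inequality one of them tends to $-\infty$ locally uniformly, which proves (2).

The last assertion follows by induction on $\lfloor n/\e_0\rfloor$. By (1), the atoms, if any, have integer masses. By (2) one of $n_1,n_2$ is then an integer, and so is the other because $q\in\Z$.
\end{proof}

We call $(y,s)=(y_k,s_k)$ the \emph{core} of $\cC$, and we call the clusters defined by the points of $S$ its \emph{children}. Starting from the root we obtain a finite tree. Let $\delta=\delta(\cC)$ be the smallest core radius of $\cC$ and its descendants. Quantities attached to a child $\cC'$ of $\cC$ carry a prime.

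For a small fixed $\eta>0$ and large $k$ we have $\nu^k(B_{2\eta s}(y')\setminus B_{s'}(y'))\le2\e_0$. Therefore
\begin{equation}\label{edge}
\mbox{Lemma \ref{le:neck} applies with center $y'$, charge $q'$, $a=2s'$ and $b=\eta s$.}
\end{equation}
The same is true when $\cC'$ is the root, with $s=1$. By induction on the tree, \eqref{edge} and the local bounds away from the atoms give
\begin{equation}\label{sup}
e_k\le C(\delta')^{-2}\qquad\mbox{in }B_{\eta s}(y').
\end{equation}

\section{Pohozaev identity for non-differentiable coefficients}\label{s:poh}

From now on we also assume \eqref{osc}. The \emph{defect} of a cluster is $D=q^2-n$. It vanishes exactly when
\begin{equation}\label{tri}
(n_1,n_2)=\bigl(\tfrac12q(q+1),\tfrac12q(q-1)\bigr),
\end{equation}
that is, when $(4n_1,4n_2)\in\Sigma$. We say that a child $\cC'$ of $\cC$ is \emph{pinned} if
$$
\liminf_{k\to\infty}\ s\,\frac{\omega(\delta')}{\delta'}>0 .
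$$

\begin{proposition}\label{pr:poh}
If at most one child of $\cC$ is pinned, then $D(\cC)$ is the sum of the defects of its children. In particular $D(\cC)=0$ if $\cC$ has no children.
\end{proposition}

\begin{proof}
By \eqref{osc} and Green's formula, for $x\in B_{1/2}$
\begin{equation}\label{green}
\nabla u_k(x)=-4\int_{B_1}\frac{x-\xi}{|x-\xi|^2}\,d(\nu_1^k-\nu_2^k)(\xi)+O(1).
\end{equation}
Define the \emph{level} of $\cC$ by $\ell=\bar u_k(y,2s)$. It follows from \eqref{green} that
\begin{equation}\label{conv}
u_k(y+s\,\cdot)-\ell\to U\ \mbox{ in }C^1_{loc}(\R^2\setminus S),\qquad
\nabla U(z)=-4\int\frac{z-\xi}{|z-\xi|^2}\,d(\nu_1-\nu_2)(\xi).
\end{equation}
By symmetry we may assume that $\nu_2$ is supported in $S$. Then $-\Delta U=g$ outside $S$, where $g=ce^U$ and $c\ge0$. Let $\cC_j$ be the children, located at $p_j\in S$ and with charges $q_j$. By Proposition \ref{pr:sel}, $\int g=8\pi\bigl(n-\sum_jn(\cC_j)\bigr)$.

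Near $p_j$ write $U=-4q_j\log|z-p_j|+U_j$, so that $-\Delta U_j=g$. If $c>0$, then $U_j$ is bounded below, and the integrability of $g$ forces the integer $q_j$ to be nonpositive. Also $e^{|U_j|}\in L^p_{loc}$ for all finite $p$ by \cite{bm}. Hence in all cases $U_j$ is $C^1$ and $g$ is bounded near $p_j$.

By \eqref{small} and Lemma \ref{le:reg}, $|z|^2g\le C$ for large $|z|$. Since $g\in L^1$, \eqref{conv} gives $\nabla U=-4qz/|z|^2+o(1/|z|)$ at infinity. Moreover $R\int_{\partial B_R}g\to0$ along a sequence $R\to\infty$.

The tensor $\mathcal T=\nabla U\otimes\nabla U-\frac12|\nabla U|^2I+gI$ is divergence free outside $S$ and has trace $2g$. Let $F_j\in\R^2$ be its flux through a small circle around $p_j$. For $p\in\R^2$ we integrate $\operatorname{div}(\mathcal T(z-p))=2g$ over a large disc with small discs around $S$ removed. In the limit,
$$
2\int g=16\pi q^2-\sum_j\bigl(16\pi q_j^2+(p_j-p)\cdot F_j\bigr),
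$$
that is,
\begin{equation}\label{virial}
16\pi\Bigl(D(\cC)-\sum_jD(\cC_j)\Bigr)=\sum_j(p_j-p)\cdot F_j .
\end{equation}
We take $p$ to be the position of the pinned child, if there is one. It remains to show that $F_j=0$ when $\cC'=\cC_j$ is not pinned.

Let $\rho$ be small. Let $\chi$ equal $1$ on $B_\rho(p_j)$ and vanish outside $B_{2\rho}(p_j)$, with $|\nabla\chi|\le C/\rho$. Put $\chi_k(x)=\chi((x-y)/s)$. By \eqref{eqk},
\begin{equation}\label{force}
\int\bigl(\nabla u_k\otimes\nabla u_k-\tfrac12|\nabla u_k|^2I\bigr)\nabla\chi_k
=\lambda_k\int\chi_k\bigl(h_1^k\nabla e^{u_k}+h_2^k\nabla e^{-u_k}\bigr).
\end{equation}
On the support of $\chi_k$ we have $|\nabla u_k|\le C/\delta'$, by \eqref{sup} and \eqref{green}. Let $\tilde h_i$ be the mollification of $h_i^k$ at scale $\delta'$. Then $|h_i^k-\tilde h_i|\le C\omega(\delta')$ and $|\nabla\tilde h_i|\le C\omega(\delta')/\delta'$. Replacing $h_i^k$ by $\tilde h_i$ and integrating by parts, we bound the right side of \eqref{force} by
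$$
C\,\frac{\omega(\delta')}{\delta'}+C\int|\nabla\chi_k|\,e_k .
$$
Multiply by $s$ and let $k\to\infty$ along a subsequence on which $s\,\omega(\delta')/\delta'\to0$. We obtain $|F_j|=|\int\mathcal T\nabla\chi|\le C\int g|\nabla\chi|\le C\rho$. Since $\rho$ is arbitrary, $F_j=0$.
\end{proof}

\section{Asymptotic behavior inside a neutral cluster}\label{s:asy}

In this section $\lambda_k\equiv1$. Our aim is the following lower bound.

\begin{proposition}\label{pr:low}
If $(\sigma_1,\sigma_2)\ne(0,0)$, then $\sigma_1=\sigma_2=4N$ with $N\in\N$. If moreover $\omega(r)=o\bigl(r^{1-\frac1{2m}}\bigr)$ for some $m\in\N$, then $N\ge(m+1)^2$.
\end{proposition}

For a cluster put $t=\log(1/s)$ and $T=\log(1/\delta)$. Since $s^2e^{|u_k|}\le C$ on $\partial B_{2s}(y)$, its level satisfies
\begin{equation}\label{cone}
|\ell|\le2t+O(1).
\end{equation}

\begin{lemma}\label{le:level}
The root has charge $0$. If $\int_0^1\omega(r)\,dr/r<\infty$, then the root has bounded level, and for each child $\cC'$ of a cluster $\cC$
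\begin{equation}\label{level}
\ell'-\ell=4q'(t'-t)+O(1).
\end{equation}
\end{lemma}

\begin{proof}
For the root, \eqref{edge} gives $\bar u_k(y,\eta)=O(1)$, and then $|\ell|\ge(4|q|-1)t+O(1)$ by \eqref{flux}. Hence $q=0$ by \eqref{cone}.

For a child, \eqref{edge} gives $|\mu_k(y',r)-q'|=\dist(\mu_k(y',r),\Z)$ for $2s'\le r\le\eta s$. Lemmas \ref{le:hol} and \ref{le:neck} therefore yield
$$
\int_{2s'}^{\eta s}|\mu_k(y',r)-q'|\,\frac{dr}r\le C .
$$
Since $\bar u_k(y',\eta s)=\ell+O(1)$ by \eqref{conv}, integrating \eqref{flux} gives \eqref{level}. The same computation with $s=1$ shows that the level of the root is bounded.
\end{proof}

Call a cluster \emph{exact} if it and all its descendants have defect zero. An exact cluster has $q^2=n>0$.

\begin{lemma}\label{le:depth}
Suppose $\int_0^1\omega(r)\,dr/r<\infty$. If $\cC'$ is an exact child of $\cC$, then
\begin{equation}\label{depth}
T'\le2|q'|\,t-\tfrac12\sgn(q')\,\ell+O(1).
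\end{equation}
\end{lemma}

\begin{proof}
By \eqref{level}, the right side changes only by $O(1)$ if $(t,\ell)$ is replaced by $(t',\ell')$. By \eqref{cone} it is therefore at least $(2|q'|-1)t'+O(1)$, and in particular at least $t'+O(1)$.

A child $\cC''$ of $\cC'$ is exact and has smaller mass, so $|q''|\le|q'|-1$. By induction and \eqref{cone},
$$
T''\le(2|q''|+1)t'+O(1)\le(2|q'|-1)t'+O(1).
$$
Since $T'$ is the maximum of $t'$ and the numbers $T''$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:low}]
The first assertion follows from Proposition \ref{pr:sel} and Lemma \ref{le:level}. Assume now that $\omega(r)=o(r^{1-1/(2m)})$. A pinned child $\cC'$ of a cluster $\cC$ then satisfies $T'-2mt\to+\infty$. If $\cC'$ is also exact, \eqref{depth} gives
$$
2(|q'|-m)\,t-\tfrac12\sgn(q')\,\ell\to+\infty .
$$
In view of \eqref{cone}, every exact pinned child satisfies
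\begin{equation}\label{alt}
\mbox{either}\quad|q'|\ge m+1,\qquad\mbox{or}\quad|q'|=m\ \mbox{ and }\ q'\ell\to-\infty .
\end{equation}

Among the clusters of the tree with charge $0$ and bounded level, let $\cC$ have least mass. The root is such a cluster, so $\cC$ exists. Since $\ell=O(1)$, \eqref{conv} shows that both measures $\nu_i$ of $\cC$ are supported in $S$. By \eqref{level} and minimality, no child $\cC_j$ has charge $0$. Hence
$$
D(\cC)-\sum_jD(\cC_j)=-\sum_jq_j^2<0,
$$
and by Proposition \ref{pr:poh} at least two children are pinned. The root has mass $2N$. So it suffices to prove that each pinned child $\mathcal A$ of $\cC$ has mass at least $(m+1)^2$.

If $\mathcal A$ is exact, this follows from \eqref{alt}, because $\ell(\cC)$ is bounded.

Otherwise, among $\mathcal A$ and its descendants there is a cluster $\mathcal B$ with nonzero defect all of whose children are exact. By Proposition \ref{pr:poh}, two of these children are pinned. If one of them has charge of absolute value at least $m+1$, we are done.

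If not, \eqref{alt} shows that their charges have absolute value $m$ and the same sign. By symmetry let both equal $m$, so that $\ell(\mathcal B)\to-\infty$. We add the identities \eqref{level} along the path from $\cC$ to $\mathcal B$. Since $\ell(\cC)$ is bounded, some cluster $\mathcal E$ on the path from $\mathcal A$ to $\mathcal B$, endpoints included, has negative charge. By \eqref{tri} for the two pinned children, $n_1(\mathcal E)\ge m(m+1)$. Also $n_2(\mathcal E)\ge n_1(\mathcal E)+1$. Therefore
$$
n(\mathcal A)\ge n(\mathcal E)\ge2m(m+1)+1\ge(m+1)^2 .
$$
This completes the proof.
\end{proof}

\section{Construction of blow-up solutions}\label{s:con}

Away from the bubbles, our solutions will be modeled on $-4\log|\Psi|$ for a rational function $\Psi$. Suppose that a meromorphic function $\Psi$ has order $q\ne0$ at $p$, where $q<0$ for a pole. We say that $\Psi$ is \emph{balanced} at $p$ if the Taylor series of $(z-p)^{-q}\Psi$ at $p$ has no term of odd degree less than $2|q|$. It is equivalent to require this of the logarithm of $(z-p)^{-q}\Psi$.

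\subsection{Equilibria of charges}

\begin{lemma}\label{le:alg}
Let $m,N\in\N$ with $N\ge m^2$. There is a rational function $\Psi$ with $\Psi(\infty)=1$ whose zeros and poles have orders $q_i$ with $\sum q_i^2=2N$, and which is balanced wherever $|q_i|<m$.
\end{lemma}

We use the following criterion of Duistermaat and Gr\"unbaum \cite[Proposition 3.3]{dg}. Let $V=q(q+1)z^{-2}+\sum_{j\ge-1}v_jz^j$ with $q\in\N$. All solutions of $y''=(V+\zeta)y$ are single valued near $0$ for all $\zeta\in\C$ if and only if $v_{-1}=v_1=\dots=v_{2q-1}=0$.

\begin{proof}
Put $d=N-m^2$. We look for $\Psi=\bigl(\frac z{z-1}\bigr)^m\frac PQ$ with polynomials $P,Q$ of degree $d$. For $d=0$ take $P=Q=1$. For $d=1$ take $P=z-p$ and $Q=z-1+p$, where $p\in(\frac12,1)$ solves $p(1-p)=m(2p-1)$. This equation is the condition of balance at both $p$ and $1-p$.

Let $d\ge2$. For $(a,b,\tau)\in\C^3$ put $A=z(1-\tau z)$ and consider
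\begin{equation}\label{bil}
A\,(P''Q-2P'Q'+PQ'')+2(a+bz)(P'Q-PQ')-2d\tau PQ=0
\end{equation}
for nonzero polynomials $P,Q$ of degree at most $d$. The coefficient of $z^{2d}$ on the left vanishes identically. So \eqref{bil} consists of $2d$ equations in $\C^3\times\mathbb P^d\times\mathbb P^d$, and each irreducible component of the solution set has dimension at least $3$. An equivalent form of \eqref{bil} is
\begin{equation}\label{ric}
w^2+(\log PQ)''=\Bigl(\frac{a+bz}A\Bigr)^2+\frac{2d\tau}A,\qquad w=\frac{P'}P-\frac{Q'}Q+\frac{a+bz}A .
\end{equation}
Call a solution \emph{simple} if $PQ$ has $2d$ distinct roots, none of which is a root of $A$. This is a Zariski open condition.

\smallskip
\emph{Step 1: there is a simple solution with $a$ irrational.} Fix a transcendental $l>1$. For $j\in\{1,d\}$ let
$$
y_j=z^le^{-z/(l+j)}P_j,\qquad P_j(z)={}_1F_1\Bigl(-j;2l;\frac{2z}{l+j}\Bigr).
$$
By Kummer's equation, $y_j''=\bigl(l(l-1)z^{-2}-2z^{-1}+(l+j)^{-2}\bigr)y_j$. In particular the polynomial $P_j$ has $j$ simple nonzero roots.

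The root of $P_1$ is $l(l+1)$. The expression $P_d(l(l+1))$ is a rational function of $l$ over $\mathbb Q$ with a pole of order $d$ at $l=-d$. So it does not vanish at our $l$, and $P_1,P_d$ have no common root.

The Wronskian $Y=y_dy_1'-y_d'y_1$ satisfies $Y'=cy_1y_d$ with $c=(l+1)^{-2}-(l+d)^{-2}\ne0$. Hence
$$
Y=z^{2l+1}e^{-z/(l+1)-z/(l+d)}Q,\qquad\deg Q=d,\quad Q(0)\ne0 .
$$
At the roots of $P_1P_d$ we have $Y\ne0$. Therefore the roots of $Q$ are simple and differ from those of $P=P_d$. With $w=(\log(y_d/Y))'$ we compute
$$
w^2+(\log y_dY)''=\frac{y_d''Y-2y_d'Y'+y_dY''}{y_dY}=\frac{y_d''}{y_d}+c=\frac{y_1''}{y_1}.
$$
Since $(\log y_dY)''=(\log PQ)''-(3l+1)z^{-2}$, this is \eqref{ric} with $(a,b,\tau)=(-l-1,\frac1{l+1},0)$.

\smallskip
\emph{Step 2: deformation.} For any solution, the coefficient of $z^{-2}$ in \eqref{ric} gives
$$
(a+\ord_0P-\ord_0Q)^2=a^2+\ord_0(PQ).
$$
If $a$ is irrational, this forces $P(0)Q(0)\ne0$. The solutions with the parameters of Step 1 thus form a projective variety contained in $\C^d\times\C^d$, so they are finite in number.

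Let $X$ be an irreducible component of the solution set through the solution of Step 1. The projection $X\to\C^3$ is proper and has a nonempty finite fiber. Since $\dim X\ge3$, it is onto. Simple solutions are dense in $X$ in the Euclidean topology. Hence there is a solution $(P,Q)$ with $(a,b,\tau)=(m,0,1)$ that is a limit of simple solutions. We take $P,Q$ monic and use them to define $\Psi$. Then $w=\Psi'/\Psi$.

\smallskip
\emph{Step 3: properties of $\Psi$.} At infinity, \eqref{ric} gives $(\deg P-\deg Q)^2=\deg(PQ)-2d$. So $\deg P=\deg Q=d$ and $\Psi(\infty)=1$. At a finite point $p$, the order $q$ of $\Psi$ satisfies
$$
q^2=m^2+\ord_p(PQ)\quad\mbox{if }p\in\{0,1\},\qquad q^2=\ord_p(PQ)\quad\mbox{otherwise.}
$$
Thus $\sum q_i^2=2m^2+2d=2N$, and $|q|\ge m$ at $0$ and $1$. We claim that $\Psi$ is balanced at every other zero or pole $p$.

For a simple solution, \eqref{ric} shows that $w=\pm(z-p')^{-1}+O(z-p')$ at each root $p'$ of $PQ$. One of the potentials $w^2\pm w'$ is then holomorphic at $p'$, and the other equals $2(z-p')^{-2}+v_0+O((z-p')^2)$. By the criterion, both equations $y''=(w^2\pm w'+\zeta)y$ have trivial monodromy at $p'$ for all $\zeta$. Passing to the limit on a small circle around $p$, we find that the same holds at $p$ for $w=\Psi'/\Psi$.

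Replacing $\Psi$ by $1/\Psi$ if necessary, let $q>0$, and write $\log((z-p)^{-q}\Psi)=\sum\gamma_j(z-p)^j$. The leading term of $w^2-w'$ is $q(q+1)(z-p)^{-2}$. If $j$ is the least odd index with $\gamma_j\neq0$, the coefficient of $(z-p)^{j-2}$ in $w^2-w'$ is $j(2q+1-j)\gamma_j$. The criterion excludes $j<2q$, which proves the claim.
\end{proof}

\subsection{Towers of bubbles}

\begin{lemma}\label{le:tower}
Let $\Psi$ be rational, with zeros and poles $p_i\in\C$ of orders $q_i$, and fix a small $\rho>0$. For small $\e>0$ there are smooth functions $W=W_\e$ on $\C$, equal to $-4\log|\Psi|$ outside $\bigcup_iB_{2\rho}(p_i)$, with the following properties.
\begin{enumerate}
\item As $\e\to0$, $\ 8\e^2e^{\pm W}\rightharpoonup4\pi\sum_iq_i(q_i\pm1)\delta_{p_i}$.
\item In $B_{2\rho}(p_i)$ the error $E=\Delta W+8\e^2(e^W-e^{-W})$ has the form
$$
E=O(\e^2)+\sum_{\kappa=1,3,\dots,2|q_i|-1}E_\kappa,\qquad
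\|E_\kappa\|_{L^p}\le C\delta_\kappa^{\kappa-2+2/p}\quad(1\le p\le\infty),
$$
where $\delta_\kappa=\e^{(2|q_i|-\kappa)/\kappa}$. If $\Psi$ is balanced at $p_i$, then all $E_\kappa$ vanish.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $p_i=0$ and, by the symmetry $(\Psi,W)\mapsto(1/\Psi,-W)$, that $q=q_i>0$. We define holomorphic germs $\psi_q=\Psi,\psi_{q-1},\dots,\psi_0$, where $\psi_j$ has order $j$ at $0$. Given $\psi_j$ with $j\ge1$, put $\kappa=2j-1$ and let $c_j$ be the residue of $\psi_j^{-2}$ at $0$. Define
$$
b_j=1-\frac{c_j\psi_j^2}z,\qquad\Bigl(\frac1{f_j}\Bigr)'=\frac{b_j}{\psi_j^2},\qquad\psi_{j-1}=\frac{f_j}{\psi_j},
$$
where $1/f_j$ is the Laurent primitive without constant term. Then $f_j$ has order $\kappa$, and $b_j=1+O(|c_j||z|^\kappa)$.

If $\psi_j$ is balanced, then $c_j=0$ and $z^\kappa/f_j$ has no odd term of degree less than $2j$. Hence $\psi_{j-1}$ is balanced if $j\ge2$. So all $c_j$ vanish when $\Psi$ is balanced at $0$. We take $\rho$ so small that all these germs are holomorphic in $B_{3\rho}$ and have no zeros there except at $0$.

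Put $L_j=4(q-j)\log\e-4\log|\psi_j|$ and $G_j=f_j/\e^{2q-\kappa}=f_j/\delta_\kappa^\kappa$. Since $L_j+L_{j-1}=-4\log|G_j|$, we may define
\begin{equation}\label{Vj}
V_j=L_j-2\log\bigl(1+|G_j|^{-2}\bigr)=-L_{j-1}-2\log\bigl(1+|G_j|^2\bigr).
\end{equation}
From $|(1/G_j)'|^2=\e^2|b_j|^2e^{L_j}$ we get, for $z\neq0$,
\begin{equation}\label{liou}
-\Delta V_j=\frac{8|G_j'|^2}{(1+|G_j|^2)^2}=8\e^2|b_j|^2e^{V_j}.
\end{equation}
Let $\rho_0=0$ and $\rho_j=\rho\,\e^{(q-j)/j}$ for $1\le j\le q$. Then $\rho_{j-1}\ll\delta_{2j-1}\ll\rho_j$. We set
$$
W=(-1)^{q-j}V_j\qquad\mbox{on }\ \Omega_j=\{2\rho_{j-1}\le|z|\le\rho_j\},
$$
and $W=L_q$ for $|z|\ge2\rho$. Note that $V_1$ is smooth at $0$.

On the annulus $\rho_j\le|z|\le2\rho_j$ we interpolate between the two adjacent definitions by a radial cut-off. There $L_j$ is bounded and harmonic. Moreover $|G_j|^{-2}$ and, for $j<q$, $|G_{j+1}|^2$ are $O(\e^2\rho_j^2)$, with the corresponding bounds on derivatives at scale $\rho_j$. By \eqref{Vj}, both definitions differ from $(-1)^{q-j}L_j$ by terms of this size. Hence $W=O(1)$ and $E=O(\e^2)$ on these annuli.

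On $\Omega_j$ we have $e^{-V_j}\le2(e^{-L_j}+e^{L_{j-1}})\le C$. By \eqref{liou}, $E=O(\e^2)+E_\kappa$ there, where $E_\kappa$ is supported in $\Omega_j$ and
$$
|E_\kappa|=8\e^2e^{V_j}\bigl|1-|b_j|^2\bigr|\le C|c_j|\,\frac{\delta_\kappa^{2\kappa}|z|^{3\kappa-2}}{(\delta_\kappa^{2\kappa}+|z|^{2\kappa})^2}.
$$
This gives (2) by scaling. Also by \eqref{liou}, the measure $8\e^2e^{V_j}dx$ restricted to $\Omega_j$ converges to $8\pi(2j-1)\delta_0$. Summing separately over $j\equiv q$ and $j\not\equiv q\pmod2$ gives (1).
\end{proof}

We look for coefficients of the form $h_1=e^{-\phi}$, $h_2=e^{\phi}$. With $u=w+\phi$, equation \eqref{eq} becomes
\begin{equation}\label{eqw}
\Delta(w+\phi)+2\lambda\sinh w=0\qquad\mbox{in }B_1 .
\end{equation}

\begin{proposition}\label{pr:ex}
Let $(n_1,n_2)\in\N_0^2\setminus\{(0,0)\}$, and assume one of the following.
\begin{enumerate}
\item[(i)] $\lambda_*=0$, and $\omega(r)/r\to\infty$ as $r\to0$.
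\item[(ii)] $\lambda_*=1$, and for some $m\in\N$ we have $n_1=n_2\ge m^2$ and $\omega(r)\ge c\,r^{1-1/(2m)}$ near $0$.
\end{enumerate}
Then \eqref{eqw} has smooth solutions $(w_k,\phi_k,\lambda_k)$ on $\overline B_1$, with $\lambda_k\to0$ in case (i) and $\lambda_k=1$ in case (ii), such that $\|\phi_k\|_\infty\to0$, $[\phi_k]_\omega\le C_0$, and
$$
\lambda_ke^{w_k}\rightharpoonup\lambda_*+8\pi n_1\delta_0,\qquad\lambda_ke^{-w_k}\rightharpoonup\lambda_*+8\pi n_2\delta_0 .
$$
On compact subsets of $\overline B_1\setminus\{0\}$ the functions $w_k$ are uniformly bounded, and in case (ii) they tend to $0$ smoothly.
\end{proposition}

\begin{proof}
(i) Fix $k$. Let $\Psi$ be a quotient of monic polynomials with $n_1$ simple zeros and $n_2$ simple poles, all in $B_{1/k}$. Apply Lemma \ref{le:tower} with $\rho<1/k$. Put $w=W$ and $\lambda=8\e^2$, and solve $-\Delta\phi=E$ in $B_1$ with $\phi=0$ on $\partial B_1$. Then \eqref{eqw} holds.

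Here $\|E\|_{L^1}\le C_k\e$ and $\|E\|_{L^\infty}\le C_k/\e$. Hence
$$
\|\nabla\phi\|_\infty\le C\|E\|_{L^1}^{1/2}\|E\|_{L^\infty}^{1/2}\le C_k,\qquad
\|\phi\|_\infty\le C\|E\|_{L^{3/2}}\to0\quad\mbox{as }\e\to0 .
$$
Since $\omega(r)/r\to\infty$, it follows that $[\phi]_\omega\to0$ as $\e\to0$. It remains to choose $\e=\e_k$ small enough.

(ii) Take $\Psi$ from Lemma \ref{le:alg} with $N=n_1$, and put $w(x)=W(x/(\sqrt8\,\e))$. We have $\sum q_i=0$, $\sum q_i^2=2N$ and $\Psi(\infty)=1$. So $w$ has the required limits as $\e\to0$.

The error $\tilde E=\Delta w+2\sinh w$ equals $E(x/(\sqrt8\,\e))/(8\e^2)$. It is the sum of a bounded function tending to $0$ almost everywhere and of the rescaled terms $\tilde E_\kappa$. The latter occur only at points of order $q$ with $|q|\ge m$. For $0<\beta<1$ and $p=2/(2-\beta)$,
$$
\|\tilde E_\kappa\|_{L^p}\le C\e^{-\beta}\delta_\kappa^{\kappa-\beta}=C\e^{(\kappa(2|q|-\kappa)-2|q|\beta)/\kappa}.
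$$
Since $\kappa(2|q|-\kappa)\ge2|q|-1$, the exponent is nonnegative for $\beta=1-\frac1{2m}$ and positive for smaller $\beta$. Solve $-\Delta\phi=\tilde E$ in $B_1$ with zero boundary values. By the embedding $W^{2,p}\subset C^{0,\beta}$, the functions $\phi$ are bounded in $C^{0,1-1/(2m)}$ and tend to $0$ uniformly.
\end{proof}

\subsection{Fixed coefficients}

\begin{proposition}\label{pr:fix}
Under the assumptions of Proposition \ref{pr:ex}, the pair $(4n_1,4n_2)$ belongs to $\Sigma_\omega^{\lambda_*}$. It is attained with $h_1=e^{-\Phi}$ and $h_2=e^\Phi$ for a single function $\Phi$, and with $0$ as the only blow-up point.
\end{proposition}

\begin{proof}
\emph{Step 1: stability.} Let $(w,\phi,\lambda)$ solve \eqref{eqw} with $w,\phi\in C(\overline B_1)$. We claim that for every continuous $\phi'$ uniformly close to $\phi$ there is a solution $(w',\phi',\lambda)$ with $w'$ uniformly close to $w$.

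The equation for $\xi=w'+\phi'-w-\phi$ is
$$
\Delta\xi+2\lambda\bigl(\sinh(w+\xi+\phi-\phi')-\sinh w\bigr)=0 .
$$
Its linearization $\Delta+2\lambda\cosh w:W^{2,2}(B_1)\to L^2(B_1)$, with no boundary condition, has closed range of finite codimension. A function orthogonal to the range, extended by zero, is a compactly supported solution in $\R^2$ of a Schr\"odinger equation with bounded potential. It vanishes by unique continuation. So the linearization is onto, and the implicit function theorem proves the claim.

\smallskip
\emph{Step 2: inserting a cluster.} For $f\in L^\infty(B_1)$, let $Kf$ be the solution of $-\Delta v=f$ with zero boundary values, minus its value at $0$. If $G$ is the Green function, then $\int|G(x,y)-G(0,y)|\,dy$ is continuous on $\overline B_1$, vanishes at $x=0$, and is at most $(2-|x|^2)/4$. So $K$ has norm less than $\frac12$ on $L^\infty$. Fix $\eta>0$ and $\gamma$ with $2e^\eta\|K\|<\gamma<1$, and put $\eta_0=(1-\gamma)\eta/2$.

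Let $\Phi$ be Lipschitz with $\|\Phi\|_\infty\le\eta_0$. Let $0\le\chi\le1$ vanish in $B_\rho$ and equal $1$ outside $B_{2\rho}$, with $|\nabla\chi|\le C/\rho$. Take $(w_k,\phi_k,\lambda_k)$ from Proposition \ref{pr:ex}. On the support of $\chi$ we have $2\lambda_k\cosh w_k\le2+o(1)$. Hence for $k\ge k(\rho)$ the contraction principle gives a solution of
$$
v=\Phi(0)-\Phi+2\lambda_kK\bigl(\sinh(w_k+\chi v)-\sinh w_k\bigr),\qquad\|v\|_\infty\le\eta .
$$
Here $v(0)=0$, and $v+\Phi$ has a universally bounded Lipschitz constant. The functions
$$
\tilde w=w_k+\chi v,\qquad\tilde\Phi=\Phi+\phi_k+(1-\chi)v
$$
solve \eqref{eqw} with $\lambda=\lambda_k$, and $\tilde\Phi$ is Lipschitz.

In both cases (i) and (ii) we have $\omega(r)/r\to\infty$. The function $(1-\chi)v$ is $O(\rho)$, and its Lipschitz constant is bounded independently of $\rho$ and $k$. So its seminorm $[\,\cdot\,]_\omega$ tends to $0$ with $\rho$. Treating small and large distances separately, we also find
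$$
\limsup_{k\to\infty}\,[\Phi+\phi_k]_\omega\le\max\{[\Phi]_\omega,C_0\}.
$$
Given $\e>0$, we can therefore choose $\rho$ small and then $k$ large so that
$$
\|\tilde\Phi-\Phi\|_\infty\le\e,\qquad[\tilde\Phi]_\omega\le\max\{[\Phi]_\omega,C_0\}+\e .
$$

\smallskip
\emph{Step 3: iteration.} Starting from $\Phi_0=0$, Step 2 gives solutions $(w_{k_j}+\chi_jv_j,\Phi_j,\lambda_{k_j})$ with $k_j\to\infty$, $\|\Phi_j\|_\infty<\eta_0$ and $[\Phi_j]_\omega\le C_0+1$. We take the increments $\|\Phi_{j+1}-\Phi_j\|_\infty$ so small that the uniform limit $\Phi$ satisfies the following: for every $j$, Step 1 yields a solution $(\hat w_j,\Phi,\lambda_{k_j})$ with $\|\hat w_j-w_{k_j}-\chi_jv_j\|_\infty\le1/j$.

Then $[\Phi]_\omega\le C_0+1$ and
$$
|\hat w_j(x)-w_{k_j}(x)|\le C\omega(|x|)+1/j .
$$
Hence $u_j=\hat w_j+\Phi$ satisfies \eqref{eqk}--\eqref{osc}, is locally bounded in $\overline B_1\setminus\{0\}$, and has local masses $(4n_1,4n_2)$.
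\end{proof}

\section{Proof of Theorems \ref{th} and \ref{compact}}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{th}]
(1) If $\omega(r)=O(r)$, no cluster is pinned, because $s\to0$. By Proposition \ref{pr:poh} and induction on the tree, the root has defect zero. Hence $(\sigma_1,\sigma_2)\in\Sigma$. No pair in $\Sigma$ has $\sigma_1=\sigma_2$, so $\Sigma^1_\omega=\emptyset$ by Proposition \ref{pr:low}.

Conversely, for each $q\in\N$, Grossi and Pistoia \cite{gp} construct solutions in $B_1$ with $h_1=h_2=1$, zero boundary values and $\lambda\to0$, which blow up only at $0$ with masses $4\pi q(q+1)$ and $4\pi q(q-1)$. Together with the symmetry $u\mapsto-u$, this gives $\Sigma^0_\omega=\Sigma$.

(2) By concavity, every other modulus satisfies $\omega(r)/r\to\infty$. The two inclusions are Propositions \ref{pr:sel} and \ref{pr:fix}.

(3) The general statement follows from Proposition \ref{pr:fix} and from Proposition \ref{pr:low}, the latter with $m-1$ in place of $m$ when $m\ge2$. For $m=m_\alpha$ we have $\alpha\le1-\frac1{2m}$, and $\alpha>1-\frac1{2m-2}$ if $m\ge2$. So it applies to $\omega(r)=r^\alpha$.
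\end{proof}

\begin{proof}[Proof of Theorem \ref{compact}]
Suppose first that $\min\{\rho_1,\rho_2\}<8\pi m_\alpha^2$, and let $u_k$ be solutions with $\log H_i^k$ bounded in $C^{0,\alpha}$. After adding a constant to $u_k$, the two nonlinear terms in \eqref{mf} become $\lambda_kH_1^ke^{u_k}$ and $\lambda_kH_2^ke^{-u_k}$, with integrals $\rho_1$ and $\rho_2$. In an isothermal chart, subtracting a fixed smooth function from $u_k$ gives \eqref{eqk} and \eqref{hyp}.

By Lemma \ref{le:reg}, the two terms are locally bounded outside the finite set $Z$ of points with nonzero local mass. By Green's formula, $u_k$ has locally bounded oscillation outside $Z$, which gives \eqref{osc}.

If $\lambda_k\to0$, one of the two terms tends to $0$ locally uniformly outside $Z$. The corresponding $\rho_i$ then lies in $8\pi\N$ by Proposition \ref{pr:sel}, which is excluded. So $\lambda_k$ stays away from $0$. By Theorem \ref{th}(3), a point of $Z$ would force $\rho_1,\rho_2\ge8\pi m_\alpha^2$. Hence $Z=\emptyset$, the right side of \eqref{mf} is bounded, and so are the solutions.

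Suppose now that $\rho_1,\rho_2>8\pi N$, where $N=m_\alpha^2$. Fix an isothermal chart $x\in B_1$. For a small $r$, choose smooth positive densities $A_1,A_2$ on $M$ that equal $dx$ in $B_{2r}$ and have $\int_MA_i=\rho_i-8\pi N$. Let $0\le\chi\le1$ be smooth, supported in $B_{2r}$ and equal to $1$ in $B_r$. Let $\Theta$ be a smooth density of integral $1$ supported outside $B_{2r}$. Take $w_k,\phi_k$ from Proposition \ref{pr:ex}(ii) with $n_1=n_2=N$, and put
$$
A_1^k=A_1+\chi(e^{w_k}-1)\,dx+c_1^k\Theta,\qquad A_2^k=A_2+\chi(e^{-w_k}-1)\,dx+c_2^k\Theta,
$$
where $c_i^k\to0$ are chosen so that $\int_MA_i^k=\rho_i$. Let $u_k$ have mean zero and solve
$$
-\Delta_gu_k\,dV_g=A_1^k-A_2^k-(\rho_1-\rho_2)\,dV_g .
$$
Then $u_k$ solves \eqref{mf} with $H_1^k=e^{-u_k}A_1^k/dV_g$ and $H_2^k=e^{u_k}A_2^k/dV_g$.

By \eqref{eqw}, $w_k+\phi_k$ is bounded in $C^1$ on the support of $\nabla\chi$, and $u_k-\chi(w_k+\phi_k)$ has bounded Laplacian. Its mean is also bounded, so it is bounded in $C^1(M)$. Consequently $\log H_i^k$ is bounded in $C^{0,\alpha}(M)$, while $\|u_k\|_\infty\to\infty$.
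\end{proof}

\end{document}
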